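\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\I}{\mathrm I}
\newcommand{\dd}{\mathrm d}

\title{A Bonnet Theorem for Klein Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Klein geometries $M\cong G/H$, and the dimensions $p$, for which the fundamental theorem of hypersurfaces has an analogue valid for all smooth $p$-dimensional immersions. There is one exactly when no non-trivial element of $G$ fixes a $p$-dimensional submanifold pointwise. The invariants of order $\dim H+1$ then determine an immersion up to global congruence, and monodromy is the only obstruction to realising a solution of the Gauss--Codazzi equations. No nondegeneracy or constant rank hypothesis is made, and the order is optimal in every codimension. In the remaining cases the theorem still holds for an open dense set of immersions. For hypersurfaces in orientable homogeneous spaces of connected simple Lie groups, we list all the exceptions.
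\end{abstract}

\noindent\emph{Key words:} subgeometry; Klein geometry; Bonnet theorem; differential invariants

\section{Introduction}

We extend the Bonnet theorem from hypersurfaces of the Riemannian space forms to submanifolds of arbitrary Klein geometries, and find the exact range in which it holds. A \emph{Klein geometry} is here a connected manifold $M$ with a faithful transitive action of a Lie group $G$. We write $n$ for the dimension of $M$ and $h$ for that of the isotropy groups. Throughout, $\Sigma$ is a connected manifold of dimension $p$, with $1\le p\le n$. Two immersions $f,f'\colon\Sigma\to M$ are \emph{congruent} if $f'=g\cdot f$ for some $g\in G$.

Blaom \cite[Theorems 1.2, 5.7 and 5.9]{Blaom18} reconstructs a simply-connected hypersurface of $\R^n$, $S^n$ or $\mathbb H^n$ from infinitesimal data, and in particular from two fundamental forms obeying the Gauss--Codazzi equations. He asks for theorems of this type in other geometries and other codimensions, and for the monodromy obstructions. These are the questions addressed here.

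\subsection*{The fundamental forms of an immersion}

Let $J^k\to\Sigma$ be the bundle of $k$-jets of local immersions of $\Sigma$ into $M$. The group $G$ acts on its fibres. A \emph{form of order} $k\ge1$ is a section $\phi$ of $J^k/G\to\Sigma$ that lifts, near each point, to a smooth section $\sigma$ of $J^k$, called a \emph{representative}. The \emph{$k$th fundamental form} of an immersion $f$ is
\[
\I_k(f)(x)=G\cdot j^k_xf,
\]
and $f$ \emph{realises} $\phi$ if $\I_k(f)=\phi$. Thus $\I_k(f)$ records every pointwise invariant of $f$ of order at most $k$. The equation $\I_k(f)=\I_k(f')$ says that for each $x$ some $g\in G$ carries $j^k_xf$ to $j^k_xf'$. We do not require $g$ to be unique, or to depend continuously on $x$.

Let $\bar\sigma$ denote the projection of $\sigma$ to $J^{k-1}$. The \emph{Spencer derivative} of $\sigma$ is
\[
D\sigma(u)=T\bar\sigma(u)-T(j^{k-1}f)(u)\in T_{\bar\sigma(x)}J^{k-1},\qquad u\in T_x\Sigma,
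\]
where $f$ is any local immersion with $j^k_xf=\sigma(x)$. Write $\xi^\dagger$ for the infinitesimal generator of an element $\xi$ of the Lie algebra $\g$ of $G$. We say $\phi$ satisfies the \emph{Gauss--Codazzi equations} if near each point there are a representative $\sigma$ and a smooth $\g$-valued one-form $\alpha$ such that
\begin{equation}\label{gc}
D\sigma+\alpha^\dagger(\bar\sigma)=0,\qquad \dd\alpha+\tfrac12[\alpha,\alpha]=0.
\end{equation}
We call $\phi$ \emph{free} if every $\bar\sigma(x)$ has trivial stabiliser. For free forms the first equation determines $\alpha$ algebraically. Then \eqref{gc} is a second-order system for $\phi$ alone, which can be tested on any representative (Proposition~\ref{localP}).

\subsection*{The Bonnet theorem}

The fixed set $\Fix(g)$ of an element of $G$ is an analytic subset of $M$. Giving the empty set dimension $-1$, we put
\[
d=\max\{\dim\Fix(g)\mid g\in G,\ g\ne1\}.
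\]

\begin{Theorem}[the Bonnet theorem; proven in Section~\ref{bonnetS}]\label{mainT}
Suppose $p>d$. Then $G$ acts freely on $J^r$ for some $r$ bounded in terms of $\dim G$ alone. For every $k>\min(h,r)$, and so in particular for $k=h+1$, the following hold:
\begin{enumerate}
\item Immersions of $\Sigma$ into $M$ with the same $k$th fundamental form are congruent.
\item If $\Sigma$ is simply-connected, a form of order $k$ is realised by an immersion if and only if it satisfies the Gauss--Codazzi equations. For general $\Sigma$, a solution of these equations determines a monodromy homomorphism $\pi_1(\Sigma)\to G$, up to conjugacy, and is realised if and only if this homomorphism is trivial.
\end{enumerate}
\end{Theorem}

Note that for $k>r$ all forms are free. To recover the classical theorem, let $M$ be a space form, $G$ its group of orientation-preserving isometries, and $\Sigma$ oriented of dimension $n-1$. Then $d=n-2$, and we may take $r=1$ and $k=2$. A form of order two consists of a metric, a torsion-free connection and a symmetric two-tensor. The first equation in \eqref{gc} is solvable when the connection is the Levi-Civita connection, and the second then gives the usual equations of Gauss and Codazzi.

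Both the hypothesis and the order in Theorem~\ref{mainT} are sharp.

\begin{Theorem}\label{sharpT}\mbox{}
\begin{enumerate}
\item If $p\le d$, there are non-congruent immersions $\R^p\to M$ whose fundamental forms of all orders agree.
\item If $2\le p\le d$, then for every $k>h$ there is a form of order $k$ on $\R^p$ that satisfies the Gauss--Codazzi equations but is realised by no immersion.
\item For all $h\ge1$ and $c\ge0$ there is a Klein geometry, with $h$-dimensional isotropy and $n-c>d$, containing two non-congruent immersions of codimension $c$ with the same $h$th fundamental form.
\end{enumerate}
\end{Theorem}

\subsection*{Submanifolds of any dimension}

When $p\le d$, the failure is caused by special immersions. Let $S_x\subset G$ be the stabiliser of the infinite jet $j^\infty_xf$. It contains the group $Z$ of elements fixing $f(\Sigma)$ pointwise, and we call $x$ a \emph{hinge} of $f$ if $S_x\ne Z$. An analytic immersion has no hinges, however degenerate it may be.

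\begin{Theorem}\label{allT}
Let $M$ and $p$ be arbitrary.
\begin{enumerate}
\item If $f$ has no hinges, every smooth immersion $f'$ with $\I_{h+1}(f')=\I_{h+1}(f)$ is congruent to $f$.
\item Conclusions {\rm(1)} and {\rm(2)} of Theorem~{\rm\ref{mainT}} hold for free forms of any order. For large $k$, the form $\I_k(f)$ is free for all $f$ in an open dense set of immersions, in the Whitney $C^\infty$ topology.
\end{enumerate}
\end{Theorem}

\subsection*{Hypersurfaces}

By Theorems~\ref{mainT} and~\ref{sharpT}, the Bonnet theorem holds for all hypersurfaces of $M$ exactly when $d\le n-2$. This is so if $G$ preserves a complex structure, or a pseudo-Riemannian metric and an orientation. No condition is placed on the Levi form or the causal type of the hypersurface. For simple groups we have a classification.

\begin{Theorem}[proven in Section~\ref{hyperS}]\label{simpleT}
Suppose $G$ is connected, $\g$ is simple, $M$ is orientable and $n\ge2$. The Bonnet theorem fails for hypersurfaces of $M$ if and only if $\g$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$, for a real vector space $V$, and the isotropy algebra is the stabiliser of a line or of a non-zero vector in $V$.
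\end{Theorem}

\subsection*{Concluding remarks}

Complete invariants of \emph{regular} submanifolds are supplied by Cartan's method of moving frames. See Griffiths \cite{Griffiths}, Jensen \cite{Jensen}, Green \cite{Green}, Fels and Olver \cite{FO}, and Doubrov, Machida and Morimoto \cite{DMM}. These authors assume constant type, constant symbol, or regularity of the jets. Closest to our formulation is Cheh \cite{Cheh}, who shows that invariants of order $j+1$ decide local congruence where the action on $j$-jets is locally free. The dimension count giving the order $h+1$ at regular points is classical, as is the local integration of \eqref{gc}. Our contribution is to dispense with regularity. This is not a formality: even when $p>d$, the action on $J^{h+1}$ need not be locally free (Remark~\ref{largeR}).

Singular jets are studied by Olver \cite{Olver}. For actions that need not be transitive, freeness on subsets of a high jet bundle is obtained by Adams \cite{Adams} and by Adams and Olver \cite{AO}. Theorem~\ref{mainT} gives freeness on the whole bundle. Bonnet theorems covering degenerate immersions are known for particular kinds of ambient geometry, with auxiliary bundles, connections or riggings included in the data \cite{BC,LMM,PT}. Similarly, the logarithmic derivative of \cite{Blaom22} characterises arbitrary maps, but it is not a pointwise invariant. These results therefore do not conflict with Theorem~\ref{sharpT}.

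Our bound on $r$ is not explicit. For $h<k\le r$ the one-form $\alpha$ may remain in \eqref{gc} as an auxiliary unknown, and we do not try to eliminate it in that range.

\subsection*{Bracket convention and notation}

Unlike \cite{Blaom18}, we define brackets by left-invariant vector fields, so that $\gamma^{-1}\dd\gamma$ satisfies the second equation in \eqref{gc} for any smooth map $\gamma$ into $G$. Manifolds and Lie groups are second countable, and smooth means $C^\infty$. We give $G$ and $M$ their canonical analytic structures. As the action is faithful and $M$ is connected, $\Fix(g)$ has empty interior for $g\ne1$. The isotropy algebra at $m$ is $\g_m$. A function is \emph{flat} at a point if its Taylor series there vanishes.

\section{Fundamental forms and their local synthesis}

\subsection*{Smooth branches of a pointwise congruence}

The action of $G$ on $J^k$ need not be proper, nor have orbits of constant dimension. The next lemma substitutes for both properties.

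\begin{Lemma}\label{branchL}
Let $\sigma,\tau$ be smooth sections of $J^k$ with $\tau(x)\in G\cdot\sigma(x)$ for all $x\in\Sigma$. There are countably many open sets $U_i\subset\Sigma$ and smooth maps $\gamma_i\colon U_i\to G$ such that the sets
\[
B_i=\{x\in U_i\mid\gamma_i(x)\cdot\sigma(x)=\tau(x)\}
\]
cover $\Sigma$.
\end{Lemma}

\begin{proof}
Let $C_s\subset\Sigma\times G$ be the set of $(x,g)$ such that $g\cdot\sigma(x)=\tau(x)$ and the orbit of $\sigma(x)$ has dimension $s$. Fix $(x_0,g_0)\in C_s$. In a chart about $\tau(x_0)$, put $F(x,g)=g\cdot\sigma(x)-\tau(x)$. Some $s$ components of $F$ have independent differentials with respect to $g$ at $(x_0,g_0)$. By the implicit function theorem, their common zero set in a neighbourhood $U\times P\times Q$ of $(x_0,g_0)$ is the graph of a smooth map $U\times P\to Q$. Here $P\times Q$ is a coordinate neighbourhood in $G$, and $P$ is a ball of dimension $\dim G-s$. Let $\Gamma_x\cong P$ be the part of the graph over $x$, and $\gamma(x)\in\Gamma_x$ the point over the centre of $P$.

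Suppose $(x,g)\in C_s$ lies in this neighbourhood. The coset $\{g'\mid g'\cdot\sigma(x)=\tau(x)\}$ is a closed submanifold of $G$ of dimension $\dim G-s$. Its intersection with $P\times Q$ is non-empty and lies in $\Gamma_x$. Being open and closed in $\Gamma_x$, it is all of $\Gamma_x$. Hence $\gamma(x)\cdot\sigma(x)=\tau(x)$. Countably many such neighbourhoods cover each $C_s$, and the union of the $C_s$ projects onto $\Sigma$.
\end{proof}

\subsection*{The Gauss--Codazzi equations}

In coordinates, $\sigma=(\sigma_I)_{|I|\le k}$, and $D\sigma$ has components $\partial_i\sigma_I-\sigma_{I+e_i}$, $|I|<k$. So $D\sigma=0$ exactly when $\sigma=j^kf$ for an immersion $f$. If $\gamma$ is a smooth $G$-valued function and $\alpha=\gamma^{-1}\dd\gamma$, the chain rule gives
\begin{equation}\label{gauge}
D(\gamma\cdot\sigma)=\gamma\cdot\big(D\sigma+\alpha^\dagger(\bar\sigma)\big).
\end{equation}

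\begin{Proposition}\label{localP}
A form $\phi$ satisfies the Gauss--Codazzi equations if and only if it is realised near each point. If such a form is free, then every representative satisfies \eqref{gc}, for a unique $\alpha$.
\end{Proposition}

\begin{proof}
Given a local realisation $f$, take $\sigma=j^kf$ and $\alpha=0$. Conversely, the second equation in \eqref{gc} implies that locally $\alpha=\gamma^{-1}\dd\gamma$, by Cartan's theorem \cite[Chapter~3]{Sharpe}. The first equation and \eqref{gauge} then give $\gamma\cdot\sigma=j^kf$ for some immersion $f$.

Now let $\phi=\I_k(f)$ be free and let $\sigma$ be any representative. By Lemma~\ref{branchL} and Baire's theorem, each point of a dense open set has a neighbourhood on which $\gamma\cdot\sigma=j^kf$ with $\gamma$ smooth. On that set $\sigma$ satisfies \eqref{gc}. By freeness, $\xi\mapsto\xi^\dagger(\bar\sigma(x))$ embeds the trivial bundle with fibre $\g$ as a subbundle of $\bar\sigma^*TJ^{k-1}$. By continuity, $D\sigma$ takes values in this subbundle everywhere. So the first equation has a unique solution $\alpha$, which is smooth, and the second holds by continuity.
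\end{proof}

The flat connection $\dd+\ad_\alpha$ is the one called for in \cite[Construction Principle~2.4]{Blaom18}. For a free form it is thus computed directly from $\phi$.

\section{Congruence}

\subsection*{A formal filtration}

The invariant filtration of \cite{Blaom18} is obtained by repeatedly passing to those sections of a subbundle of $\g\times\Sigma$ whose derivatives remain in it. Each step needs a constant rank assumption. We apply the same step to the bundle of isotropy algebras, but work over the fraction field of a ring of formal power series, where no such assumption is needed.

\begin{Definition}
A form of order $k$ is \emph{adequate} if for each $x$ there is $j<k$ such that the projection of $\sigma(x)$ to $J^j$ has a stabiliser of dimension less than $k-j$.
\end{Definition}

Every form of order $k>h$ is adequate (take $j=0$), and so is every free form (take $j=k-1$).

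Fix an immersion $f$, a point $x\in\Sigma$, coordinates $y$ centred at $x$, and coordinates on $M$ about $f(x)$. Let $L(y)$ be the Taylor series of the family of linear maps $\g\to\R^n$, $\xi\mapsto\xi^\dagger(f(y))$. Let $\mathbb K$ be the fraction field of $\R[[y]]$, and define subspaces $\hh^0\supset\hh^1\supset\cdots$ of $\mathbb K\otimes\g$ by
\[
\hh^j=\{X\mid(\partial^IL)X=0\text{ for all }|I|\le j\}.
\]

\begin{Lemma}\label{filtL}
If $\I_k(f)$ is adequate, then $\hh^l=\hh^{k-1}$ for all $l\ge k$.
\end{Lemma}

\begin{proof}
For $X\in\hh^j$ and $|I|\le j$, differentiation gives $(\partial_i\partial^IL)X=-(\partial^IL)\partial_iX$. Hence
\[
\hh^{j+1}=\{X\in\hh^j\mid\partial_iX\in\hh^j\text{ for all }i\},
\]
and the filtration is constant once two consecutive terms agree. The isotropy algebra of the $j$-jet of $f$ at $x$ is the common kernel of the matrices $(\partial^IL)(0)$, $|I|\le j$. The rank over $\mathbb K$ of a matrix of power series is at least the rank of its constant term. So adequacy gives $\dim_{\mathbb K}\hh^j<k-j$ for some $j<k$. The inclusions $\hh^j\supset\dots\supset\hh^k$ then cannot all be strict.
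\end{proof}

\subsection*{Contact of infinite order}

\begin{Lemma}\label{flatL}
Suppose $\I_k(f)$ is adequate. Let $f'$ be an immersion and $\gamma$ a smooth $G$-valued function near $x$, such that the sections $\gamma\cdot j^kf$ and $j^kf'$ have the same Taylor series at $x$. Then $\gamma(x)\cdot j^\infty_xf=j^\infty_xf'$, and $\gamma^{-1}\dd\gamma$ maps $T_x\Sigma$ into the Lie algebra of $S_x$.
\end{Lemma}

\begin{proof}
Translating $f'$ and $\gamma$ by $\gamma(x)^{-1}$, we may assume $\gamma(x)=1$. Put $\alpha=\gamma^{-1}\dd\gamma$, and let $\alpha_i(y)$ be the Taylor series of $\alpha(\partial/\partial y_i)$. Since $D(j^kf')=0$, formula \eqref{gauge} shows that $\alpha^\dagger(j^{k-1}f)$ is flat at $x$. The Taylor series of its components are $(\partial^IL)\alpha_i$, $|I|\le k-1$. Thus $\alpha_i\in\hh^{k-1}$, and Lemma~\ref{filtL} gives $(\partial^IL)\alpha_i=0$ for every $I$. As a power series in two sets of variables,
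\begin{equation}\label{two}
L(z)\alpha_i(y)=\sum_I\frac{(z-y)^I}{I!}(\partial^IL)(y)\,\alpha_i(y)=0.
\end{equation}
Setting $y=0$, we see that $\alpha_i(0)$ lies in the isotropy algebra of every finite jet of $f$ at $x$. This is the second claim.

For the first, put $F(y,z)=\gamma(y)\cdot f(z)$. The derivative $\partial F/\partial y_i$ is obtained by applying the Jacobian matrix of $\gamma(y)$ to a vector whose Taylor series is \eqref{two}. So the Taylor series of $F$ does not involve $y$. Consequently $f'(y)$, $F(y,y)$ and $F(0,y)=f(y)$ all have the same Taylor series.
\end{proof}

\subsection*{Immersions without hinges}

\begin{Theorem}\label{uniqueT}
If $f$ has no hinges, $\I_k(f)$ is adequate and $\I_k(f')=\I_k(f)$, then $f$ and $f'$ are congruent.
\end{Theorem}

\begin{proof}
Whenever $g\cdot j^\infty_xf=j^\infty_xf'$ for some $g$, put $\kappa(x)=gZ\in G/Z$. Since $S_x=Z$, this defines a map $\kappa$ on a subset of $\Sigma$. Its level sets are closed in $\Sigma$. It is defined and equal to $gZ$ throughout an open set exactly when $f'=g\cdot f$ there. Let $\Omega$ be the open set of points near which $\kappa$ is defined and constant, and put $K=\Sigma\setminus\Omega$. As $\Sigma$ is connected, it suffices to show that $K$ is empty. Suppose it is not.

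\emph{Step 1. If a smooth function on an open set $W$ vanishes on $K\cap W$, it is flat at each point of $K\cap W$.} Suppose its differential is non-zero at some $x\in K\cap W$. In a suitable ball about $x$, the set $K$ then lies in a hypersurface cutting the ball into two connected halves. On each half $\kappa$ is constant. Its level sets being closed, $\kappa$ is defined and constant on the whole ball, contradicting $x\in K$. So the first derivatives of the function also vanish on $K\cap W$, and the claim follows by induction.

\emph{Step 2. On a portion of $K$, the map $\kappa$ agrees with a smooth map whose derivative vanishes there.} Apply Lemma~\ref{branchL} to $j^kf$ and $j^kf'$. Each $B_i$ is a countable union of closed sets, and $K$ is locally compact. By Baire's theorem there are an index $i$ and a coordinate ball $W\subset U_i$, centred on a point of $K$, with $K\cap W\subset B_i$. Shrink $W$ so that $\gamma_i\cdot j^kf$ and $j^kf'$ map it into one chart. Their difference vanishes on $K\cap W$, and by Step~1 is flat there. Put $\bar\gamma(x)=\gamma_i(x)Z$. Lemma~\ref{flatL} gives
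\begin{equation}\label{onK}
\kappa(x)=\bar\gamma(x)\quad\text{and}\quad T_x\bar\gamma=0\qquad\text{for all }x\in K\cap W.
\end{equation}
In particular, $\kappa$ is defined on all of $W$.

\emph{Step 3. The map $\kappa$ is constant on $W$.} Let $t\mapsto x(t)$ be a straight segment in $W$. We show that $\kappa(x(t))$ is differentiable at every $t$, with zero derivative. This is clear if $x(t)\in\Omega$, so suppose $x(t)\in K$. Given $t'$, consider the parameters in the closed interval between $t$ and $t'$ at which the segment meets $K$, and let $t''$ be the one nearest to $t'$. Between $t''$ and $t'$ the segment lies in $\Omega$. As level sets of $\kappa$ are closed,
\[
\kappa(x(t'))=\kappa(x(t''))=\bar\gamma(x(t'')).
\]
Since $|t''-t|\le|t'-t|$, it follows from \eqref{onK} that this differs from $\kappa(x(t))$ by $o(|t'-t|)$ in a chart of $G/Z$. Hence $\kappa$ is constant on every segment in $W$.

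Thus $W\subset\Omega$, although the centre of $W$ lies in $K$. This contradiction completes the proof.
\end{proof}

\section{Freeness of the action on jets}

\subsection*{Isotropy in exponential coordinates}

Fix $o\in M$, with isotropy group $H$. Choose a basis identifying $\g$ with $\R^n\times\R^h$ and $\g_o$ with the second factor. Then $y\mapsto\exp(y)\cdot o$, $y\in\R^n$, gives an analytic chart about $o$. Each small $\xi\in\g$ has a factorisation $\exp\xi=\exp(\pi(\xi))\exp\eta$, with $\pi(\xi)\in\R^n$ and $\eta\in\g_o$ small. For $a\in H$ we have $a\exp(y)\cdot o=\exp(\Ad_ay)\cdot o$. So near the origin of our chart $a$ acts by
\begin{equation}\label{chart}
y\mapsto\pi(\Ad_ay).
\end{equation}

The map $\pi$ depends analytically on the structure constants. Indeed, Dynkin's form of the Campbell--Hausdorff series makes sense for an arbitrary bilinear product $\beta$ on $\R^{n+h}$. It defines a map $\mu(\beta;y,\eta)$, analytic near the origin, with $\mu(0;y,\eta)=y+\eta$. Solving $\mu(\beta;y,\eta)=\xi$ for $(y,\eta)\in\R^n\times\R^h$ gives $y=\pi_\beta(\xi)$, analytic in a neighbourhood of a set $|\beta|,|\xi|\le\epsilon$. Here $\epsilon$ depends only on $n$ and $h$. By rescaling our basis, we arrange that the bracket of $\g$ satisfies $|\beta|\le\epsilon$.

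\subsection*{Freeness at every jet}

We use two facts about the o-minimal structure $\R_{\rm an}$ of globally subanalytic sets \cite{DM}.
\begin{itemize}
\item If $Y$ is definable and non-empty, then $\dim(\overline Y\setminus Y)<\dim Y$.
\item If $m(\lambda,t)$ is a positive definable function of parameters $\lambda$ and of $t>0$, there is a finite set of rationals containing, for each $\lambda$, a number $q$ such that $m(\lambda,t)/t^q$ has a finite non-zero limit as $t\to0$ \cite[Proposition~5.2]{Miller}.
\end{itemize}

\begin{Theorem}\label{freeT}
There is an integer $r$, depending only on $n$ and $h$, such that any $a\in G$ fixing a point of $J^r$ satisfies $\dim\Fix(a)\ge p$. In particular, $G$ acts freely on $J^r$ if $p>d$.
\end{Theorem}

\begin{proof}
Let $\lambda=(\beta,A)$, where $|\beta|\le\epsilon$ and $A$ is any endomorphism of $\R^{n+h}$. On the compact set $K_\lambda=\{y\in\R^n\mid|y|\le\epsilon,\ |Ay|\le\epsilon\}$ define
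\[
\Phi_\lambda(y)=\pi_\beta(Ay)-y.
\]
Its zero set $E_\lambda$ contains the origin. For $t>0$ put
\[
m(\lambda,t)=\min\big(\{1\}\cup\{|\Phi_\lambda(y)|:y\in K_\lambda,\ \dist(y,E_\lambda)\ge t\}\big).
\]
This function is positive and definable. Let $r$ be a positive integer exceeding its finitely many exponents $q$. For each $\lambda$ we have $m(\lambda,t)\ge t^r$ for small $t$. Hence
\begin{equation}\label{loj}
\dist(y,E_\lambda)^r\le|\Phi_\lambda(y)|
\end{equation}
on a neighbourhood of the origin, which may depend on $\lambda$.

Suppose $a$ fixes an $r$-jet. After conjugating, we may assume that $a\in H$ and that the jet is represented in our chart by an immersion $x\mapsto y(x)$, $x\in\R^p$, with $y(0)=0$. Take $\lambda=(\beta,\Ad_a)$, where $\beta$ is the bracket of $\g$. By \eqref{chart}, $\Phi_\lambda(y(x))=O(|x|^{r+1})$. Let $E$ be the intersection of $E_\lambda$ with a small ball on which \eqref{chart} is valid, so that $E\subset\Fix(a)$. By \eqref{loj}, $\dist(y(x),E)=o(|x|)$.

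The definable set $Y=\{(s,v)\mid s>0,\ sv\in E\}$ has dimension $\dim E+1$. For each $u\in\R^p$, the last estimate provides points $e_s\in E$ with $e_s/s\to T_0y(u)$ as $s\to0$. So $\overline Y\setminus Y$ contains the $p$-plane $\{0\}\times T_0y(\R^p)$. Therefore $\dim E\ge p$.
\end{proof}

\subsection*{Freeness along generic immersions}

\begin{Proposition}\label{genericP}
Let $M$ and $p$ be arbitrary. If $k$ is large, then for all $f$ in an open dense set of immersions, every jet $j^k_xf$, $x\in\Sigma$, has trivial stabiliser.
\end{Proposition}

\begin{proof}
The Taylor coefficients of the germ $\Phi_A(y)=\pi(Ay)-y$ are polynomials in the matrix $A$. By Hilbert's basis theorem there is $\nu\ge1$ such that every non-zero $\Phi_A$ has order at most $\nu$. Let $P_k$ be the space of $k$-jets of maps $(\R^p,0)\to(\R^n,0)$, and consider the semialgebraic set
\[
C=\{(A,z)\mid\Phi_A\ne0,\ z\in P_k,\ \text{the $k$-jet of $\Phi_A\circ z$ vanishes}\}.
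\]

We claim its fibre over any $A$ has codimension at least $\lfloor k/\nu\rfloor$ in $P_k$. After a linear change of coordinates, some component of $\Phi_A$ is a unit times a Weierstrass polynomial in $y_1$ of degree at most $\nu$. Restrict $z$ to the first coordinate axis, obtaining polynomials $y_1(t),\dots,y_n(t)$. When $y_2(t),\dots,y_n(t)$ are fixed, the Weierstrass polynomial factors as $\prod_i(y_1-\rho_i(t))$ over the complex Puiseux series. If $(A,z)\in C$, then some $y_1(t)-\rho_i(t)$ has order greater than $k/\nu$. This leaves at most $\nu$ possibilities for the first $\lfloor k/\nu\rfloor$ coefficients of $y_1(t)$, which proves the claim.

The projection of $C$ to $P_k$ is therefore semialgebraic of codimension at least $\lfloor k/\nu\rfloor-(n+h)^2$, and so is its closure. For large $k$ this exceeds $p$. By \eqref{chart}, the projection contains every jet fixed by a non-trivial element of $H$. Let $B\subset J^k$ be the closure of the set of jets with non-trivial stabiliser. Trivialising $J^k$ by charts of $\Sigma$ and local sections of $G\to M$, we see that $B$ lies in a countable union of submanifolds of codimension greater than $p$. The immersions whose $k$-jets miss $B$ are dense, by Thom's transversality theorem. They form an open set because $B$ is closed.
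\end{proof}

\section{The Bonnet theorem and its proof}\label{bonnetS}

\subsection*{Uniqueness, existence and monodromy}

\begin{proof}[Proof of Theorems~\ref{mainT} and~\ref{allT}]
The freeness assertion in Theorem~\ref{mainT} is Theorem~\ref{freeT}. Theorem~\ref{allT}(1) is a case of Theorem~\ref{uniqueT}, and the genericity assertion in Theorem~\ref{allT}(2) follows from Proposition~\ref{genericP}.

It remains to treat a form $\phi$ of order $k$ when either $\phi$ is free, or $p>d$ and $k>\min(h,r)$. In both cases $\phi$ is adequate, and every local realisation has $S_x=\{1\}$ for all $x$. By Theorem~\ref{uniqueT}, two realisations over a connected open set differ by a unique element of $G$. This proves~(1).

The Gauss--Codazzi equations are necessary for realisability by Proposition~\ref{localP}. If they hold, that proposition supplies realisations near every point. By the uniqueness just established, their germs form a covering space of $\Sigma$, on whose fibres $G$ acts freely and transitively. Its pullback to the universal cover $\tilde\Sigma$ is trivial. So the pullback of $\phi$ is realised by an immersion $\tilde f\colon\tilde\Sigma\to M$, unique up to congruence.

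For each deck transformation $\delta$ there is a unique $\rho(\delta)\in G$ with $\tilde f\circ\delta=\rho(\delta)\cdot\tilde f$. The map $\rho$ is a homomorphism, and changing $\tilde f$ conjugates it. This is the monodromy. The form $\phi$ is realised exactly when $\tilde f$ descends to $\Sigma$, that is, when $\rho$ is trivial.
\end{proof}

\subsection*{Bending along a fixed submanifold}

The first construction below generalises the familiar rotation of part of a space curve about a straight segment.

\begin{proof}[Proof of Theorem~\ref{sharpT}, parts {\rm(1)} and {\rm(2)}]
As $p\le d$, there are $g\ne1$ and an analytic immersion $\iota\colon\R^p\to M$ with image in $\Fix(g)$. Fix $x_0\in\R^p$. Since $\Fix(g)$ is analytic with empty interior, there is $\xi\in\g$ such that
\begin{equation}\label{moved}
\exp(\epsilon\xi)\cdot\iota(x_0)\notin\Fix(g)\qquad\text{for all small }\epsilon>0.
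\end{equation}

(1) Let $\chi_1,\chi_2$ be smooth functions on $\R^p$ with disjoint compact supports, each equal to one on some non-empty open set. For small $\epsilon>0$, the maps
\[
f=\exp\big(\epsilon(\chi_1\xi+\chi_2\xi)\big)\cdot\iota,\qquad
f'=\exp\big(\epsilon(\chi_1\xi+\chi_2\Ad_g\xi)\big)\cdot\iota
\]
are immersions. We have $f'=f$ off the support of $\chi_2$, and $f'=g\cdot f$ off the support of $\chi_1$. So all their fundamental forms agree. Suppose $f'=a\cdot f$, and put $e=\exp(\epsilon\xi)\cdot\iota$. Then $a\cdot e=e$ where $\chi_1=1$, and $a\cdot e=g\cdot e$ where $\chi_2=1$. By analyticity both identities hold everywhere. So $g\cdot e=e$, contradicting \eqref{moved}.

(2) Identify a tubular neighbourhood of a circle through $x_0$ analytically with $(\R/\mathbb Z)\times B$, where $B\subset\R^{p-1}$ is a ball and $x_0=(0,0)$. For $\xi_0\in\g$ and $\lambda>0$, the series
\[
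X(\theta)=\sum_{j\in\mathbb Z}e^{-\lambda(\theta-j)^2}\Ad_g^j\xi_0
\]
defines an analytic function with $X(\theta+1)=\Ad_gX(\theta)$. For large $\lambda$ the linear map $\xi_0\mapsto X(0)$ is close to the identity, so we can arrange $X(0)=\xi$. Let $\chi$ have compact support in $B$ and equal one on a smaller ball $B'$ about the origin. Define $F\colon\R\times B\to M$ by
\[
F(\theta,w)=\exp\big(\epsilon\chi(w)X(\theta)\big)\cdot\iota(\theta,w).
\]
Then $F(\theta+1,w)=g\cdot F(\theta,w)$, and $F$ is an immersion for small $\epsilon>0$. The form $\I_k(F)$ descends to the tubular neighbourhood, where it agrees with $\I_k(\iota)$ outside a compact set. Extend it by $\I_k(\iota)$ to a form $\phi$ on $\R^p$. Being locally realised, $\phi$ satisfies the Gauss--Codazzi equations.

Suppose $f$ realises $\phi$. On $\R\times B'$ the map $F$ is analytic, and so has no hinges. As $k>h$, Theorem~\ref{uniqueT} shows that it is congruent there to the lift of $f$, which is periodic in $\theta$. Hence $F(0,0)=F(1,0)=g\cdot F(0,0)$, contradicting \eqref{moved}.
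\end{proof}

\subsection*{Optimality of the order}

\begin{proof}[Proof of Theorem~\ref{sharpT}, part {\rm(3)}]
Let $V=\R[s_0,\dots,s_c]/(s_0,\dots,s_c)^{2h}$, and let $V_0$ be the span of $1,s_0,\dots,s_0^{h-1}$. Let $x\in\R^{c+1}$ act on $V$ as multiplication by $e^{x\cdot s}$, and put $G=\R^{c+1}\ltimes V$. Let $M$ consist of the pairs $(x,\Lambda)$, where $\Lambda\subset V$ is an affine subspace parallel to $e^{x\cdot s}V_0$. The action
\[
(x',b)\cdot(x,\Lambda)=(x+x',\,e^{x'\cdot s}\Lambda+b)
\]
is transitive, with isotropy group $V_0$ of dimension $h$.

We claim $e^{x\cdot s}V_0\cap V_0=0$ for $x\ne0$. Suppose $e^{x\cdot s}P=Q$, with $P,Q\in V_0$ and $P\ne0$. For $i\ge1$, the lowest term of $s_iP$ has degree at most $h$, so is non-zero in $V$. Comparing its coefficients on the two sides gives $x_i=0$. The function $e^{x_0s_0}P(s_0)-Q(s_0)$ of a real variable is then $O(s_0^{2h})$. It solves a linear differential equation of order $2h$ with constant coefficients, and so vanishes identically. This forces $x_0=0$.

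An element $(x',b)$ with $x'\ne0$ has no fixed point. By the claim, $(0,b)$ with $b\ne0$ has fixed points over at most one $x$. Hence the action is faithful and $d=n-c-1$.

Let $\Sigma\subset M$ be given by $x_1=\dots=x_c=0$, write $t=x_0$, and let $f$ be the inclusion. Define a second immersion by
\[
f'(t,\Lambda)=(t,\Lambda+b(t)),\qquad b(t)=\int_0^te^{\tau s_0}\,\dd\tau.
\]
For any $t_0$,
\[
b(t)-b(t_0)=e^{ts_0}\sum_{j\ge0}\frac{(-s_0)^j(t-t_0)^{j+1}}{(j+1)!}\in e^{ts_0}V_0+O(|t-t_0|^{h+1}).
\]
So $f'$ and $(0,b(t_0))\cdot f$ have the same $h$-jet wherever $t=t_0$. Thus $\I_h(f')=\I_h(f)$.

A congruence from $f$ to $f'$ would have the form $(0,b_0)$, with $u(t)=e^{-ts_0}(b(t)-b_0)$ in $V_0$ for all $t$. Differentiation gives $s_0u=1-\dot u$, so $u$ is not identically zero. Let $j<h$ be the greatest degree in $s_0$ attained by $u(t)$. Then $s_0u$ attains degree $j+1$, while $1-\dot u$ has degree at most $j$. This is a contradiction.
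\end{proof}

\begin{Remark}\label{largeR}
The order $r$ cannot be bounded in terms of $h$. For odd $l\ge3$, repeat the construction with $V=\R[s]/(s^{l+1})$, with $V_0$ spanned by $1$ and $s$, and with the factors $e^{x\cdot s}$ replaced by $e^u$, where $u$ lies in the span of $s,\dots,s^{l-1}$. Again $e^uV_0\cap V_0=0$ for $u\ne0$. Indeed, $e^us\in V_0$ forces $u=0$. If $e^u(1+as)=1+bs$, the vanishing of the $s^l$ coefficient of $u$ gives $a^l=b^l$, so again $u=0$.

The part of $M$ over the curve $u(t)=\sum_{j=1}^{l-1}(-ts)^j/j$ therefore has dimension $p=d+1$. Since $e^{-u(t)}=1+ts+O(t^l)$, translations by multiples of $1\in V$ fix its $(l-1)$-jets over $t=0$. So the action on $J^{l-1}$ is not even locally free. Yet $h=2$, and third fundamental forms determine all $p$-dimensional immersions.
\end{Remark}

\section{Hypersurfaces}\label{hyperS}

\subsection*{Invariant metrics and complex structures}

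If $G$ preserves a complex structure, then for $g\ne1$ the set $\Fix(g)$ is a proper complex analytic subset, so $d\le n-2$. The corresponding claim for metrics follows from a standard fact.

\begin{Lemma}\label{metricL}
An isometry of a connected pseudo-Riemannian manifold that fixes a hypersurface pointwise, and has positive Jacobian determinant at one of its points, is the identity.
\end{Lemma}

\begin{proof}
The derivative $A$ at that point fixes a hyperplane $v^\perp$. The image of $A-1$ is orthogonal to its kernel, so $Aw=w+\lambda\langle v,w\rangle v$ for some $\lambda$. From $\det A=1$ we get $\lambda\langle v,v\rangle=0$. Then $\langle Aw,Aw\rangle=\langle w,w\rangle+2\lambda\langle v,w\rangle^2$, whence $\lambda=0$. An isometry is determined by its one-jet at a point.
\end{proof}

\subsection*{Simple groups}

We shall use the following published results.
\begin{enumerate}
\item[(a)] A maximal proper subalgebra of a real semisimple Lie algebra $\g$ is parabolic or reductive in $\g$ \cite[Chapter~VIII, \S10]{Bourbaki}. The Killing form of $\g$ is nondegenerate on any algebraic subalgebra that is reductive in $\g$.
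\item[(b)] A complex projective manifold with a non-zero holomorphic vector field vanishing on an ample effective divisor is a projective space \cite{Wahl}.
\item[(c)] A semisimple complex subalgebra of $\mathfrak{sl}(l+1,\mathbb C)$ acting transitively on $\mathbb{CP}^l$ is the whole algebra or a symplectic algebra $\mathfrak{sp}(\mathbb C^{l+1})$ \cite{Onishchik}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{simpleT}]
We must show that $d=n-1$ exactly in the cases listed. In those cases $M$ is locally isomorphic to $\mathbb P(V)$ or $V\setminus0$. A suitable element of $\g$ of rank one vanishes on a hypersurface, so $d=n-1$.

Conversely, suppose $a\ne1$ fixes pointwise a connected hypersurface $N$ through a point $o$. Since $G$ is connected, $a$ preserves orientation. By Lemma~\ref{metricL}, it preserves no pseudo-Riemannian metric. This has two consequences: $a$ has infinite order, and the Killing form is degenerate on $\g_o$. In particular $\g_o\ne0$.

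By \eqref{chart}, $\Ad_a$ also has infinite order. The Zariski closure of the group it generates in $\operatorname{Aut}(\g)$ thus has positive dimension, and its Lie algebra contains some $\ad_\xi\ne0$. For each $m\in N$, the automorphism $\Ad_a$ preserves $\g_m$, so $\xi$ normalises $\g_m$.

\emph{Step 1. Passing to a primitive quotient.} As $\g$ is simple, the normaliser of $\g_o$ lies in a maximal proper subalgebra $\q$. This is its own normaliser, so it is algebraic and is the Lie algebra of $Q=N_G(\q)$. Near $o$ there is a $\g$-equivariant submersion $\varpi$ from $M$ to $G/Q$, and we shrink $N$ to lie in its domain. The isotropy algebra $\q_m$ at $\varpi(m)$ contains the normaliser of $\g_m$. Hence the vector field $\xi^\dagger$ on $G/Q$ vanishes on $\varpi(N)$. It is not identically zero, because $\g$ is simple. Since $\varpi|_N$ has corank at most one, the zero set of $\xi^\dagger$ has codimension one. Lemma~\ref{metricL}, applied to the flow of $\xi^\dagger$, shows that $G/Q$ has no invariant pseudo-Riemannian metric. By (a), $\q$ is parabolic.

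\emph{Step 2. The quotient is a projective space.} Let $F$ be the flag variety of $\g_{\mathbb C}$ defined by $\q_{\mathbb C}$. Then $G/Q$ is open in the set of real points of $F$. The codimension-one components of the zero set of $\xi^\dagger$ on $F$ form a non-zero effective divisor $\Delta$, invariant under complex conjugation. The class of an effective divisor on a flag variety corresponds to a dominant weight. It is therefore the pullback of an ample class on the flag variety of a unique parabolic $\q'\supset\q_{\mathbb C}$. Here $\q'$ is proper and invariant under conjugation, so $\q'=\q_{\mathbb C}$ by maximality. Thus $\Delta$ is ample.

By (b), $F$ is a complex projective space. Its real structure has real points, so is the standard one. By (c), $\g$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$ for a real vector space $V$, and $G/Q=\mathbb P(V)$.

\emph{Step 3. The isotropy algebra.} If $\dim V=2$, then $n\ge2$ makes $\g_o$ a line on which the Killing form vanishes. It is then the stabiliser of a non-zero vector. So assume $\dim V\ge3$.

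The zeros of $\xi^\dagger$ on $\mathbb P(V)$ are the eigenlines of $\xi$. Hence some eigenspace $\Pi$ of $\xi$ is a hyperplane. If $\lambda$ is its eigenvalue, $\xi-\lambda$ has a one-dimensional image $\R v$. The set $\varpi(N)$ is connected and not a point, so lies in $\mathbb P(\Pi)$. Thus $N$ is open in the hypersurface $\varpi^{-1}(\mathbb P(\Pi))$, and we can choose $m\in N$ with $\ell=\varpi(m)\ne\R v$.

Near each $m'\in N$, the element $a$ fixes the fibre of $\varpi$ pointwise. Hence $\Ad_a$ acts trivially on its tangent space $\q_{m'}/\g_{m'}$. The same holds for the Zariski closure, so $[\xi,\q_{m'}]\subset\g_{m'}$. Take $m'=b\cdot m$, with $b$ near the identity in the stabiliser of $\ell$. This gives $\Ad_b^{-1}[\xi,\q_m]\subset\g_m$ for all such $b$. Consequently $\g_m$ contains the ideal $\mathfrak i$ of $\q_m$ generated by $[\xi,\q_m]$.

Now $[\q_m,\q_m]=\mathfrak s\ltimes\mathfrak u$ is the stabiliser of a non-zero vector in $\ell$, and has codimension one in $\q_m$. Here $\mathfrak s$ is the simple algebra $\mathfrak{sl}(V/\ell)$ or $\mathfrak{sp}(\ell^\perp/\ell)$, respectively. The ideal $\mathfrak u$ is nilpotent, and $\mathfrak u/[\mathfrak u,\mathfrak u]$ is a non-trivial irreducible $\mathfrak s$-module.

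In the special linear case, $\xi-\lambda$ induces an endomorphism of rank one on $V/\ell$, because $v\notin\ell$. In the symplectic case, $\lambda=0$, since $\lambda$ and $-\lambda$ have equal multiplicity. Then $\Pi=v^\perp$, so $v\in\ell^\perp\setminus\ell$, and $\xi$ has rank one on $\ell^\perp/\ell$. In neither case does the induced endomorphism commute with $\mathfrak s$. So $\mathfrak i\subset\mathfrak s\ltimes\mathfrak u$ projects onto $\mathfrak s$. It follows that $[\mathfrak i,\mathfrak u]$ projects onto $\mathfrak u/[\mathfrak u,\mathfrak u]$, and hence generates $\mathfrak u$. Therefore
\[
\mathfrak s\ltimes\mathfrak u=\mathfrak i\subset\g_m\subset\q_m,
\]
and $\g_m$ is the stabiliser of $\ell$ or of a non-zero vector in $\ell$.
\end{proof}

\end{document}
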